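# Short proofs of three ultrafilter constructions of Malliaris and Shelah

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malliaris and Shelah constructed a filter no extension of which saturates the random graph, a flexible ultrafilter that is not good, and an ultrafilter with small lower cofinality and no symmetric cuts at a weakly compact cardinal. We give short proofs of all three theorems at full strength. The generators of the first filter can be written down at once. Each of the other two ultrafilters can be taken to be the product of a small ultrafilter with an ordinary good one.

## 1. Introduction

### Definitions

Let $D$ be an ultrafilter on a set $I$ of infinite cardinality $\lambda$. We abbreviate $\{t:f(t)>n\}$ to $\{f>n\}$, and similarly for other relations. A function $f:I\to\omega$ is *nonstandard* if $\{f>n\}\in D$ for all $n<\omega$.

- $D$ is *regular* if there are $X_\alpha\in D$ $(\alpha<\lambda)$ such that each $t\in I$ lies in $X_\alpha$ for only finitely many $\alpha$. This definition also applies to filters.
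- $D$ is *flexible* if for every nonstandard $f$ there are $X_\alpha\in D$ $(\alpha<\lambda)$ with $|\{\alpha:t\in X_\alpha\}|\le f(t)$ for all $t$.
- $D$ is *$\rho^+$-good* if for any $A_u\in D$ $(u\in[\rho]^{<\omega})$ there are $B_u\in D$ with $B_u\subseteq A_u$ and $B_{u\cup v}=B_u\cap B_v$. Such a family is a *multiplicative refinement*.
- $\operatorname{lcf}(\aleph_0,D)$ is the coinitiality of the nonstandard part of $(\omega,<)^I/D$.

A *$(\kappa_1,\kappa_2)$-cut* in a linear order is a strictly increasing $\kappa_1$-sequence lying below a strictly decreasing $\kappa_2$-sequence, with no element between them.

Given a filter $F$ on $I$, a set is *positive* if its complement is not in $F$. Let $\mathcal G$ be an indexed family of functions on $I$. A *condition* is a finite partial function $p$ on $\mathcal G$ with $p(g)\in\operatorname{ran}g$. Its *cell*, or *$\mathcal G$-cell*, is
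$$[p]=\{t:g(t)=p(g)\text{ for all }g\in\operatorname{dom}p\}.$$
The family is *independent mod $F$* if all its cells are positive. It is *independent* if they are all nonempty.

### The theorems

The main results of [MS] are its Theorems 6.1, 7.11 and 8.12 (arXiv numbering). We prove them in the following forms.

**Theorem A.** *Let $\mu$ be infinite. Let $\mathcal G\cup\{g_*\}$ be a family of functions $I\to\mu$ that is independent mod a filter $D_0$, where $g_*\notin\mathcal G$ is onto $\mu$. Then there is a filter $D\supseteq D_0$, maximal subject to $\mathcal G$ being independent mod $D$, such that $M^I/D_*$ is not $\mu^{++}$-saturated for any ultrafilter $D_*\supseteq D$ and any model $M$ of the theory of the random graph.*

**Theorem B.** *If $\kappa$ is measurable and $\lambda>\kappa$, there is a regular flexible ultrafilter on $\lambda$ that is not $\kappa^{++}$-good.*

**Theorem C.** *Let $\aleph_0<\theta=\operatorname{cf}\theta\le\lambda$. There is a regular ultrafilter $D$ on $\lambda$ such that $\operatorname{lcf}(\aleph_0,D)=\theta$ and $(\omega,<)^\lambda/D$ has no $(\kappa,\kappa)$-cut for any weakly compact $\kappa$ with $\theta<\kappa\le\lambda$.*

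In [MS], Theorem A also assumes that $\mu^+<|I|$ and that $D_0$ is regular and maximal. We do not need these assumptions. If $D_0$ is regular then so is $D$, so $(I,D,\mathcal G)$ is a "good triple" as required there. Theorem C is stated in [MS] for one $\kappa$ at a time.

### Previous proofs and what is new

I know of no proofs of Theorems A and C other than those in [MS].

**Theorem C.** The proof in [MS] starts from an excellent filter and treats every potential cut in a recursion of length $2^\lambda\cdot\theta$. Each step homogenizes an array of antichains, extends the array generically, and extracts a multiplicative refinement.

Our main observation is that none of this is needed. The two requirements can be met by the two factors of a product, because the smaller ultrapower is an initial segment of the larger. The cuts are then filled by a single colouring of pairs. That colouring is the one in Golshani and Shelah [GS, Theorem 2.8], who describe their result as implicit in [MS2].

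**Theorem B.** The proof in [MS] builds a good filter with quotient $\mathcal P(\kappa)$ by a recursion of length $2^\lambda$. Earlier, [MS2] used a product to obtain a flexible ultrafilter that is not $(2^\kappa)^+$-good. The bound $\kappa^{++}$ can also be deduced for that product from the construction of $(\kappa^+,\kappa^+)$-cuts in [MS2]; see also [GS, Theorem 3.2]. A later example [MS3, §5] uses a supercompact cardinal.

We use the product and the flexibility argument of [MS2], and replace the construction of a cut or type by a direct pigeonhole argument. The use of products to limit goodness goes back to Keisler [Ke].

**Theorem A.** We keep the idea of [MS], which is to unpack $g_*$ into $\mu^+$ pairs that look alike to all earlier functions. Their proof is a transfinite recursion through maximal filters. It needs a theorem preserving maximality at the limit, and separate requirements to keep the parameters distinct. Here the generators are given at once, their consistency comes from the finite pigeonhole principle, and distinctness is a consequence.

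## 2. Classical tools

Besides Łoś's theorem and the $\Delta$-system lemma, we use three textbook facts.

**(F1)** For every infinite $\lambda$ there is a countably incomplete $\lambda^+$-good ultrafilter $V$ on $\lambda$. For such $V$, the order $(\omega,<)^\lambda/V$ is $\lambda^+$-saturated. (Kunen [Ku] and Keisler; see [CK, Theorems 6.1.4 and 6.1.8].)

**(F2)** For every infinite $\nu$ there is an independent family of $2^\nu$ functions from $\nu$ onto $\omega$. (Engelking and Karłowicz [EK].)

**(F3)** A weakly compact $\kappa$ is strongly inaccessible, and every colouring of $[\kappa]^2$ with fewer than $\kappa$ colours has a homogeneous set of size $\kappa$. (See [Ka, Theorem 7.8].)

The original proofs use each of these or a stronger form of it. They also quote Shelah's method for prescribing lower cofinality [Sh, VI.3.12]. We need only its simplest case, which we reprove in §5.

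**Lemma 1 (Shelah).** *If $\nu$ is infinite and $\aleph_0<\theta=\operatorname{cf}\theta\le2^\nu$, there is an ultrafilter $U$ on $\nu$ with $\operatorname{lcf}(\aleph_0,U)=\theta$.*

For §§3–4, fix $V$ on $\lambda$ as in (F1). Then $V$ is flexible. Indeed, given a nonstandard $f$, take a multiplicative refinement $(B_u)$ of $A_u=\{f\ge|u|\}$. Each $t$ lies in $B_{\{\alpha\}}$ for at most $f(t)$ values of $\alpha$. Since $V$ is countably incomplete, a nonstandard $f$ exists, so $V$ is also regular.

For an ultrafilter $U$ on a cardinal $\nu\le\lambda$, the *product* is the ultrafilter
$$U\otimes V=\bigl\{X\subseteq\nu\times\lambda:\{i:X^i\in V\}\in U\bigr\},\qquad X^i=\{t:(i,t)\in X\}.$$
Its index set has size $\lambda$. It is regular, as witnessed by the sets $\nu\times X_\alpha$, where the $X_\alpha$ witness the regularity of $V$. For any structure $M$, the map $f\mapsto\langle f(i,\cdot)/V:i<\nu\rangle$ induces the usual isomorphism
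$$M^{\nu\times\lambda}/(U\otimes V)\;\cong\;(M^\lambda/V)^\nu/U.$$

## 3. Proof of Theorem C

By Lemma 1, take $U$ on $\theta$ with $\operatorname{lcf}(\aleph_0,U)=\theta$. Let $D=U\otimes V$, a regular ultrafilter. The $D$-ultrapower of $(\omega,<)$ is $L^\theta/U$, where $L=(\omega,<)^\lambda/V$ is $\lambda^+$-saturated.

*Lower cofinality.* Since $\omega$ is an initial segment of $L$, the order $\omega^\theta/U$ is an initial segment of $L^\theta/U$. It contains nonstandard elements. So the nonstandard parts of the two orders have the same coinitiality, namely $\theta$.

*Cuts.* Let $\kappa$ be weakly compact with $\theta<\kappa\le\lambda$. Suppose that $a_\alpha,b_\alpha\in L^\theta$ $(\alpha<\kappa)$ represent a $(\kappa,\kappa)$-cut. Colour each pair $\alpha<\beta$ by the set
$$\{i<\theta:a_\alpha(i)<a_\beta(i)<b_\beta(i)<b_\alpha(i)\}\in U.$$
There are at most $2^\theta<\kappa$ colours. By (F3), some unbounded $H\subseteq\kappa$ is homogeneous, say with colour $A\in U$.

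For each $i\in A$, the intervals $(a_\alpha(i),b_\alpha(i))$ with $\alpha\in H$ are nested and nonempty. By saturation of $L$ they have a common point $c(i)$. Put $c(i)=0$ for $i\notin A$. Then $a_\alpha<_Uc<_Ub_\alpha$ for all $\alpha\in H$, and hence for all $\alpha<\kappa$. This is a contradiction. ∎

**Remark.** The same product gives the variant without large cardinals [MS, Conclusion 8.16]. Let $\aleph_0<\theta=\operatorname{cf}\theta\le2^{\aleph_0}$, and take $U$ on $\omega$ instead. Again $\operatorname{lcf}(\aleph_0,D)=\theta$. We claim there is no $(\kappa_1,\kappa_2)$-cut for infinite regular $\kappa_1,\kappa_2$ with $2^{\kappa_1}<\kappa_2\le\lambda$.

Suppose $(a_\alpha)_{\alpha<\kappa_1}$ and $(b_\beta)_{\beta<\kappa_2}$ represent one. The set $\{(\alpha,i):a_\alpha(i)<b_\beta(i)\}$ has a constant value $T$ for $\beta$ in some unbounded $H\subseteq\kappa_2$. By saturation, choose $c(i)$ with $a_\alpha(i)\le c(i)\le b_\beta(i)$ whenever $(\alpha,i)\in T$ and $\beta\in H$. Then $c/U$ fills the cut.

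## 4. Proof of Theorem B

Let $U$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Let $D=U\otimes V$, a regular ultrafilter.

*$D$ is flexible.* Let $f$ be $D$-nonstandard. By countable completeness, the set
$$S=\{i:f(i,\cdot)\text{ is $V$-nonstandard}\}$$
is in $U$. For $i\in S$, let $X_{\alpha,i}\in V$ $(\alpha<\lambda)$ witness the flexibility of $V$ for $f(i,\cdot)$. Then the sets $X_\alpha=\{(i,t):i\in S,\ t\in X_{\alpha,i}\}$ witness the flexibility of $D$ for $f$.

*$D$ is not $\kappa^{++}$-good.* Fix injections $e_\beta:\beta\to\kappa$ for $\beta<\kappa^+$. For $\alpha<\beta$, the set $\{(i,t):e_\beta(\alpha)<i\}$ is in $D$. If $D$ were $\kappa^{++}$-good, there would therefore be $B_\alpha\in D$ with
$$B_\alpha\cap B_\beta\subseteq\{(i,t):e_\beta(\alpha)<i\}\qquad(\alpha<\beta<\kappa^+).$$
Each $B_\alpha$ has a section in $V$. So for some $i<\kappa$, the set $H=\{\alpha:B_\alpha^i\in V\}$ has size $\kappa^+$. Choose $\beta\in H$ with $|H\cap\beta|=\kappa$. For each $\alpha\in H\cap\beta$ the sections $B_\alpha^i$ and $B_\beta^i$ meet, so $e_\beta(\alpha)<i$. Thus $e_\beta$ injects a set of size $\kappa$ into $i<\kappa$, a contradiction. ∎

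## 5. Supports

Lemma 1 and Theorem A both follow from the next lemma. It is a form of the standard support argument for independent families [Sh, VI.3].

**Lemma 2.** *Let $\aleph_0\le\mu<\theta=\operatorname{cf}\theta$. Let $\mathcal H=\mathcal G\sqcup\{f_\alpha:\alpha<\theta\}$ be independent mod a filter $F_0$ on $I$, with all ranges of size at most $\mu$. Then there are a filter $F\supseteq F_0$, mod which $\mathcal H$ is independent, and an increasing chain $(\mathcal A_\alpha)_{\alpha<\theta}$ of Boolean subalgebras of $\mathcal P(I)$, such that:*

*(a) $\mathcal A_0$ contains all members of $F$ and all $\mathcal G$-cells, and $\bigcup_\alpha\mathcal A_\alpha=\mathcal P(I)$.*

*(b) If $X\in\mathcal A_\alpha$ is $F$-positive, so is $X\cap\{f_\alpha=v\}$ for every $v\in\operatorname{ran}f_\alpha$.*

*(c) If $X_v\in\mathcal A_\alpha$ for all $v\in\operatorname{ran}f_\alpha$, then $\bigcup_v(X_v\cap\{f_\alpha=v\})\in\mathcal A_{\alpha+1}$.*

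*Proof.* By Zorn's lemma, take $F\supseteq F_0$ maximal such that $\mathcal H$ is independent mod $F$. Write $X\subseteq^*Y$ if $X\setminus Y$ is not positive. Then
$$\text{for every positive }X\text{ there is a condition }q\text{ with }[q]\subseteq^*X.\tag{1}$$
Otherwise we could add $I\setminus X$ to $F$ and keep all cells positive.

Two conditions are *compatible* if their union is a function. Say that $q$ *decides* $X$ if $[q]\subseteq^*X$ or $[q]\subseteq^*I\setminus X$. Every condition $p$ has an extension deciding $X$. To see this, apply (1) to a positive one of $[p]\cap X$ and $[p]\setminus X$. The resulting $q$ is compatible with $p$ because their cells meet, and $p\cup q$ decides $X$.

Let $P_\alpha$ be the set of conditions with domain contained in $\mathcal G\cup\{f_\beta:\beta<\alpha\}$. Define
$$\mathcal A_\alpha=\{X:\text{every condition is compatible with some }q\in P_\alpha\text{ deciding }X\}.$$
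These families increase with $\alpha$ and are closed under complements. They are also closed under intersections. Given $p$ and $X,Y\in\mathcal A_\alpha$, take $q\in P_\alpha$ compatible with $p$ and deciding $X$, then $r\in P_\alpha$ compatible with $p\cup q$ and deciding $Y$. The condition $q\cup r$ decides $X\cap Y$.

(a) The empty condition decides each member of $F$. A $\mathcal G$-cell $[r]$ is decided by every condition with the same domain as $r$. So these sets lie in $\mathcal A_0$.

Given $X\subseteq I$, let $W$ be a maximal pairwise incompatible set of conditions deciding $X$. Every condition has an extension deciding $X$, so it is compatible with a member of $W$. By the $\Delta$-system lemma, among any $\mu^+$ conditions two are compatible. Hence $|W|\le\mu$, so $W\subseteq P_\alpha$ for some $\alpha<\theta$, and $X\in\mathcal A_\alpha$.

(b) By (1), take $p$ with $[p]\subseteq^*X$. Take $q\in P_\alpha$ compatible with $p$ and deciding $X$. Since $[p\cup q]$ is positive, $[q]\subseteq^*X$. Since $f_\alpha\notin\operatorname{dom}q$, the set $[q]\cap\{f_\alpha=v\}$ is a cell, and so it is positive.

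(c) Given $p$, extend it so that $v=p(f_\alpha)$ is defined. Take $q\in P_\alpha$ compatible with $p$ and deciding $X_v$. Then $q\cup\{(f_\alpha,v)\}\in P_{\alpha+1}$ is compatible with $p$ and decides the union. ∎

**Proof of Lemma 1.** By (F2), take independent surjections $f_\alpha:\nu\to\omega$ $(\alpha<\theta)$. Apply Lemma 2 with $\mu=\aleph_0$, $\mathcal G=\emptyset$ and $F_0=\{\nu\}$. We choose increasing ultrafilters $U_\alpha$ of the algebras $\mathcal A_\alpha$. Start with any $U_0\supseteq F$, and at limits take any ultrafilter extending the union.

Let $U_{\alpha+1}$ contain $U_\alpha$ together with the sets

- $\{f_\alpha>k\}$, for $k<\omega$;
- $\{f_\alpha<g\}$, for each $g:\nu\to\omega$ such that $\{g>n\}\in U_\alpha$ for all $n$.

These sets lie in $\mathcal A_{\alpha+1}$ by (c). The intersection of finitely many of them with some $Y\in U_\alpha$ contains, for large $n$, a set
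$$Y\cap\{g_1>n\}\cap\dots\cap\{g_m>n\}\cap\{f_\alpha=n\},$$
which is positive by (b). So $U_{\alpha+1}$ exists.

By (a), $U=\bigcup_\alpha U_\alpha$ is an ultrafilter on $\nu$. Each $f_\alpha$ is nonstandard. If $g$ is nonstandard, the countably many sets $\{g>n\}$ all lie in some $U_\beta$, so $f_\alpha<_Ug$ for every $\alpha\ge\beta$. Thus the $f_\alpha$ are coinitial in the nonstandard part, and no set of size less than $\theta$ is. ∎

## 6. Proof of Theorem A

By (F2), take independent surjections $h_\alpha:\mu\to[\omega]^2$ $(\alpha<\mu^+)$, and put $f_\alpha=h_\alpha\circ g_*$. Every cell of $\mathcal G\sqcup\{f_\alpha:\alpha<\mu^+\}$ contains a cell of $\mathcal G\cup\{g_*\}$, so this family is independent mod $D_0$. Apply Lemma 2 with $\theta=\mu^+$ and $F_0=D_0$.

*The filter.* A subset of $\omega$ *splits* a pair if it contains exactly one of its two elements. Call $x:I\to\mathcal P(\omega)$ *$\alpha$-measurable* if $\{t:n\in x(t)\}\in\mathcal A_\alpha$ for every $n$. By (a), each $x$ is $\alpha$-measurable for all sufficiently large $\alpha$. Whenever $x$ is $\alpha$-measurable, put
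$$E(x,\alpha)=\{t:x(t)\text{ does not split }f_\alpha(t)\}.$$
By (c), $E(x,\alpha)\in\mathcal A_{\alpha+1}$.

**Claim.** *If $Y\in\mathcal A_\alpha$ is $F$-positive and $x_1,\dots,x_k$ are $\alpha$-measurable, then $Y\cap\bigcap_jE(x_j,\alpha)$ is an $F$-positive member of $\mathcal A_{\alpha+1}$.*

For a pair $v$, let $Y_v=\{t\in Y:\text{no }x_j(t)\text{ splits }v\}\in\mathcal A_\alpha$. By the pigeonhole principle, the finitely many $Y_v$ with $v\subseteq\{0,\dots,2^k\}$ cover $Y$. So some $Y_v$ is positive. By (b), $Y_v\cap\{f_\alpha=v\}$ is positive, and it is contained in the required intersection. This proves the claim.

Given a $\mathcal G$-cell and finitely many sets $E(x,\alpha)$, start with the cell and apply the claim to the indices $\alpha$ in increasing order. The whole intersection is positive. So $F$ and all the sets $E(x,\alpha)$ generate a filter mod which $\mathcal G$ is independent. Extend it to a maximal such filter $D$. Then
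$$\text{for every }x:I\to\mathcal P(\omega),\quad E(x,\alpha)\in D\ \text{ for all sufficiently large }\alpha<\mu^+.\tag{2}$$

*The omitted type.* Let $D_*\supseteq D$ be an ultrafilter, and let $(M,R)$ be a model of the theory of the random graph. Identify $\omega$ with a set of vertices of $M$. Let $a_\alpha\ne b_\alpha$ be the elements of $M^I/D_*$ represented by $\min f_\alpha$ and $\max f_\alpha$.

For any $c:I\to\omega$, applying (2) to $x(t)=\{c(t)\}$ shows that $c/D_*\notin\{a_\alpha,b_\alpha\}$ for all large $\alpha$. So each pair $\{a_\beta,b_\beta\}$ meets only boundedly many of the others. As $\mu^+$ is regular, there is an unbounded $S\subseteq\mu^+$ on which the pairs are disjoint. By the extension axioms of the random graph,
$$\{R(y,a_\alpha)\wedge\neg R(y,b_\alpha):\alpha\in S\}$$
is a consistent partial type over $\mu^+$ parameters.

Given any $d:I\to M$, apply (2) to $x(t)=\{n<\omega:R(d(t),n)\}$. For all large $\alpha$, the element $d/D_*$ is adjacent to both or neither of $a_\alpha$ and $b_\alpha$. So the type is omitted, and $M^I/D_*$ is not $\mu^{++}$-saturated. ∎

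## References

[CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.

[EK] R. Engelking and M. Karłowicz, Some theorems of set theory and their topological consequences, *Fund. Math.* 57 (1965), 275–285.

[GS] M. Golshani and S. Shelah, On cuts in ultraproducts of linear orders I, *J. Math. Log.* 16 (2016); arXiv:1510.06278.

[Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[Ke] H. J. Keisler, Ideals with prescribed degree of goodness, *Ann. of Math.* 81 (1965), 112–116.

[Ku] K. Kunen, Ultrafilters and independent sets, *Trans. Amer. Math. Soc.* 172 (1972), 299–306.

[MS] M. Malliaris and S. Shelah, Model-theoretic properties of ultrafilters built by independent families of functions, *J. Symb. Log.* 79 (2014), 103–134; arXiv:1208.2579.

[MS2] M. Malliaris and S. Shelah, Constructing regular ultrafilters from a model-theoretic point of view, *Trans. Amer. Math. Soc.* 367 (2015), 8139–8173; arXiv:1204.1481.

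[MS3] M. Malliaris and S. Shelah, Existence of optimal ultrafilters and the fundamental complexity of simple theories, *Adv. Math.* 290 (2016); arXiv:1404.2919.

[Sh] S. Shelah, *Classification Theory and the Number of Non-Isomorphic Models*, 2nd ed., North-Holland, 1990.
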